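\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\title{\bf Non simple blow ups of every order on half spheres,\\ and a threshold in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We study clusters of boundary bubbles for the subcritical approximation of the Nirenberg problem on $\Sp^n_+$. Let $K$ be the prescribed curvature, $K_1$ its restriction to the boundary, and $z$ an isolated critical point of $K_1$ with $\pa_\nu K(z)>0$. For $n\ge5$ we prove that $z$ carries clusters of every order, provided it has a nontrivial critical group and is not a local maximum. No assumption is made on the Kirchhoff--Routh function, and $z$ may be degenerate. For generic $K$ this determines all blow up patterns with bounded energy and zero weak limit. For $n=4$ we find a sharp threshold: if $z$ is non degenerate and $\sigma$ is the least positive eigenvalue of $D^2K_1(z)$, then clusters with zero weak limit exist at $z$ when $(\pa_\nu K(z))^2>12K(z)\sigma$, they do not exist under the opposite strict inequality, and their order is bounded. We also construct solutions with residual mass which blow up on the boundary in dimension four and in the interior in dimension six.

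\medskip
\centerline{\bf AMS subject classification: 35B44, 35J61, 58E05, 58J05.}

\tableofcontents

\section{Introduction and statement of the results}

Nirenberg's problem asks which functions on the round sphere are scalar curvatures of conformal metrics. On the half sphere $(\Sp^n_+,g_0)$, with the requirement that the boundary be minimal, it is the case $\e=0$ of
$$
(\mathcal P_\e)\qquad -\Delta_{g_0}u+\frac{n(n-2)}4u=Ku^{p-\e},\quad u>0\ \text{ in }\Sp^n_+,\qquad \pa_\nu u=0\ \text{ on }\pa\Sp^n_+,\qquad p:=\frac{n+2}{n-2}.
$$
Throughout, $K$ is smooth and positive on $\overline{\Sp^n_+}$, $K_1$ is its restriction to the boundary, and $\nu$ is the outer normal. The problem is compact for $\e>0$, and one wants to know how its solutions can blow up as $\e\to0$.

Let $(u_\e)$ be bounded in $H^1$. A boundary blow up point $z$ has \emph{order} $m$ if
$$
\lim_{r\to0}\lim_{\e\to0}\int_{B_r(z)}Ku_\e^{p+1}=\frac{m\,S_n}{K(z)^{(n-2)/2}},\qquad S_n:=\int_{\R^n_+}\frac{(n(n-2))^{n/2}}{(1+|x|^2)^n}\,dx .
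$$
It is \emph{non simple}, or a \emph{cluster}, if $m\ge2$. An interior blow up point is \emph{simple} if the same formula holds with $m=2$, which is the mass of one interior bubble.

On closed spheres of dimension $n\ge5$, for generic $K$, bounded energy blow ups are simple \cite{MM,ABE} (with zero weak limit, or with $n\ge7$). Blow ups are also simple on $\Sp^3_+$ \cite{Li,DMO}, and on $\Sp^4_+$ under an extra hypothesis on $K_1$ \cite{BGO}. Ahmedou and Ben Ayed \cite{AB1} discovered that clusters do occur on $\Sp^n_+$ for $n\ge5$. They construct a cluster of order $m$ at a non degenerate critical point $z$ of $K_1$ with $\pa_\nu K(z)>0$, \emph{assuming} that
$$
\mathcal F_{z,m}(\xi)=\frac12\sum_{i=1}^mD^2K_1(z)(\xi_i,\xi_i)+\sum_{i<j}|\xi_i-\xi_j|^{2-n}
$$
has a non degenerate critical point. They verify this assumption for $m=2$ when $D^2K_1(z)$ has a simple positive eigenvalue, and for all $m$ when it has exactly one positive eigenvalue, counted with multiplicity. The assumption can fail for every $m\ge2$: this happens if $D^2K_1(z)$ is a multiple of the identity, by rotation invariance. The same kind of assumption is made in the later work \cite{BE} on a related problem. In the opposite direction, it is proved in \cite{AB2} that every cluster produces a critical point of $\mathcal F_{z,m}$.

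Our first result removes the assumption on $\mathcal F_{z,m}$, and also the non degeneracy of $z$. The \emph{critical groups} of an isolated critical point $z$ of $K_1$ are
$$C_k(z):=H_k(Y,Y\setminus\{z\}),\qquad Y:=\{K_1\ge K_1(z)\}\cap B_r(z),\quad r\text{ small}.$$
We call $z$ \emph{essential} if one of them is nonzero for some coefficient field. Non degenerate critical points are essential. So are isolated critical points which are local extrema or have nonzero Poincar\'e--Hopf index.

\begin{thm}\label{t:1}
Let $n\ge5$. Let $z$ be an isolated essential critical point of $K_1$ which is not a local maximum, with $\pa_\nu K(z)>0$. Then for every $m\ge1$ and all small $\e>0$, $(\mathcal P_\e)$ has a solution $u_\e$ of Morse index at least $m$, such that $u_\e\rightharpoonup0$ and $z$ is the only blow up point of $(u_\e)$ and has order $m$.
\end{thm}

\begin{remark}\label{r:1}
Local maxima must be excluded: a non degenerate one carries no cluster when $K$ is generic \cite{AB2}. The word ``essential'' cannot be deleted either, as we show by an example in Section \ref{s:5}.
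\end{remark}

In dimension four the answer is different, because the interaction between the bubbles is strong enough to change their concentration rates. Let $z$ be a non degenerate critical point of $K_1$, and let $\om$ be $0$ or a solution of $(\mathcal P_0)$. Let $\sigma$ be the least positive eigenvalue of $D^2K_1(z)$, and set
\be\label{Theta}
D:=\pa_\nu K(z)-6\sqrt2\,K(z)^{3/2}\om(z),\qquad \Theta:=\frac{D^2}{12K(z)\sigma},
\ee
with $\Theta:=0$ if $z$ is a local maximum. A solution $\om$ is called \emph{non degenerate} if the Neumann problem linearized at $\om$ has trivial kernel.

\begin{thm}\label{t:2}
Let $n=4$, and let $z$ be a non degenerate critical point of $K_1$ with $\pa_\nu K(z)\ne0$.
\begin{enumerate}
\item[(a)] Let $(u_\e)$ be a sequence of solutions of $(\mathcal P_\e)$, $\e\to0$, which is bounded in $H^1$, has weak limit $\om$, and blows up at $z$. Then $D\ge0$ and, along a subsequence, $z$ has an order $m\in\mathbb N$. If $m\ge2$, then
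$$\Theta\ge\max\Big\{1,\frac{m-1}2\Big\}.$$
\item[(b)] Let $\om$ be zero or non degenerate, and let $D>0$. Assume that
\be\label{cond4}
m=1,\qquad\text{or}\qquad m=2\text{ and }\Theta>1,\qquad\text{or}\qquad m\ge3\text{ and }\Theta>4m(m-1).
\ee
Then for all small $\e$ there are solutions $u_\e\rightharpoonup\om$ whose only blow up point is $z$, of order $m$.
\end{enumerate}
\end{thm}

Thus, when $D>0$, the existence of a non simple blow up at $z$ is decided by the sign of $\Theta-1$. We do not settle the borderline cases $\Theta=1$ and $D=0$, nor do we find the exact threshold of each order $m\ge3$.

These constructions can be performed at several points at once, and on top of a weak limit.

\begin{thm}\label{t:3}
Let $n\ge4$, and let $\om$ be $0$ or a non degenerate solution of $(\mathcal P_0)$. Let $z_1,\dots,z_h\in\pa\Sp^n_+$ and $y_1,\dots,y_\ell\in\Sp^n_+$ be distinct points, $h+\ell\ge1$, and let $m_1,\dots,m_h\ge1$. Assume the following.
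\begin{enumerate}
\item[(i)] If $n\ge5$, each $z_l$ is an isolated essential critical point of $K_1$ with $\pa_\nu K(z_l)>0$, and $m_l=1$ if $z_l$ is a local maximum. If $n=4$, each pair $(z_l,m_l)$ satisfies the hypotheses of Theorem \ref{t:2}(b).
\item[(ii)] $\ell=0$ if $n=4$, and also if $n=5$ and $\om\neq0$. Each $y_j$ is a non degenerate critical point of $K$ with
$$\Delta K(y_j)<0\quad\text{if }n\ne6,\qquad\qquad \Delta K(y_j)+10K(y_j)^2\om(y_j)<0\quad\text{if }n=6 .$$
\end{enumerate}
Then for all small $\e$ there are solutions $u_\e\rightharpoonup\om$ of $(\mathcal P_\e)$ which blow up exactly at the $z_l$, with order $m_l$, and at the $y_j$, which are simple. Their Morse index is at least $\ell+\sum m_l$.
\end{thm}

\begin{cor}\label{c:1}
Let $n\ge5$. Assume that the interior critical points of $K$ are non degenerate with $\Delta K\ne0$, and that the critical points of $K_1$ are non degenerate with $\pa_\nu K\ne0$. A nonempty finite set of boundary points $z_l$, with orders $m_l$, and of interior points $y_j$ is the blow up set of a sequence of solutions $u_\e\rightharpoonup0$ if and only if:
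\begin{itemize}
\item each $y_j$ is a critical point of $K$ with $\Delta K(y_j)<0$;
\item each $z_l$ is a critical point of $K_1$ with $\pa_\nu K(z_l)>0$, and $m_l=1$ if $z_l$ is a local maximum.
\end{itemize}
\end{cor}

\begin{remark}\label{r:2}
For $n=4$ and for $n=6$ there are pairs $(K,\om)$ with $\om\neq0$ which satisfy the hypotheses of Theorem \ref{t:3}, with $\ell\ge1$ when $n=6$; see Section \ref{s:5}. Hence interior blow up with residual mass does occur on $\Sp^6_+$. This was left open in \cite{AB1,AB2}. Blow up with residual mass also occurs on $\Sp^4_+$, contrary to a remark in the introduction of \cite{AB2}. A comparable competition in dimension six between a potential and the weak limit appears in \cite{RV}.
\end{remark}

We now comment on the proofs. The reduction and the expansion of the gradient follow Bahri \cite{Ba} and \cite{AB1}. However, we carry them out in a neighborhood of $z$ of fixed size, and down to mutual distances $\e^{(n-3)/(n-2)}$. For $n\ge5$ this is below the scale at which clusters form, and we obtain an isolating block in the sense of Conley \cite{Co}. Its cohomology comes from a configuration space, and a formula of Arabia \cite{Ar} shows that this cohomology does not vanish. For $n=4$ we use a linking argument. Max-min constructions of clusters at non degenerate saddle points are known for Schr\"odinger equations, see D'Aprile--Ruiz \cite{DR} and the references there. For clusters in Yamabe type equations see \cite{PV,TV}. Theorem \ref{t:2}(a) rests on Pohozaev identities and on a pointwise estimate of the type of Druet--Hebey--Robert \cite{DHR}, of which we give a short proof.

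Section \ref{s:2} contains the finite dimensional reduction and Section \ref{s:3} the expansion of the gradient. In Section \ref{s:4} we treat the finite dimensional problems. The main results are proved in Section \ref{s:5}. The estimates on bubbles and the pointwise estimate are in the appendix.

\section{Variational framework and preliminaries}\label{s:2}

We project stereographically onto $\R^n_+$ from a boundary point which is not a blow up point. We multiply solutions by $\psi:=(2/(1+|x|^2))^{(n-2)/2}$, and we extend them and $K$ evenly in $x_n$. The extended $K$ is Lipschitz, and smooth up to $\{x_n=0\}$ on each side. With $q:=p-\e$ and $K_\e:=K\psi^\e$, the problem becomes $-\Delta u=K_\e u^q$ in $\R^n$. Its solutions are the nonzero critical points of
$$
I_\e(u):=\frac12\|u\|^2-\frac1{q+1}\int K_\e u_+^{q+1},\qquad\|u\|^2:=\int|\n u|^2,
$$
on the even functions of $\mathcal D^{1,2}(\R^n)$. Let $t=2/(1+|x|^2)$. At a critical point, the projection multiplies $\pa_\nu K$ by $t$, it multiplies $D^2K_1$ and $\Delta K$ by $t^2$, and it multiplies $\om$ by $t^{(n-2)/2}$. So $\Theta$ and all our sign conditions are unchanged, and from now on we use Euclidean quantities.

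The bubbles are
$$U_i(x):=\mu_i^{\frac{2-n}2}U\Big(\frac{x-a_i}{\mu_i}\Big),\qquad U(x):=\frac{c_0}{(1+|x|^2)^{(n-2)/2}},\qquad c_0:=(n(n-2))^{\frac{n-2}4}.$$
They solve $-\Delta U_i=U_i^p$. We put $a_0:=0$, $\mu_0:=1$, so that $\om\le CU_0$; the index $0$ is omitted when $\om=0$. We also put
$$\e_{ij}:=\Big(\frac{\mu_i}{\mu_j}+\frac{\mu_j}{\mu_i}+\frac{|a_i-a_j|^2}{\mu_i\mu_j}\Big)^{\frac{2-n}2}.$$

Fix the data of Theorem \ref{t:3}, a large $M$ and a small $r>0$. Let $\mathcal O_\e$ be the set of the following parameters.
\begin{itemize}
\item For each $z_l$, a group of $m_l$ \emph{boundary indices}, with $a_i\in\pa\R^n_+$,
$$|a_i-z_l|<r,\qquad M^{-1}<\mu_i/\e<M,\qquad |a_i-a_j|>M^{-1}\e^{\frac{n-3}{n-2}}\quad(i\ne j).$$
\item For each $y_j$, an \emph{interior index} $i$ with $|a_i-y_j|<M\sqrt\e$ and $M^{-1}<\mu_i/\sqrt\e<M$. The mirror image of $U_i$ is added to the list of bubbles, but has no parameters of its own.
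\end{itemize}
In $\mathcal O_\e$ we have $\e_{ij}\le C\e$ for all $i\neq j$, the index $0$ included. This uses the restrictions on $\ell$ in Theorem \ref{t:3}(ii). We set
$$
\al_i:=K(a_i)^{\frac{2-n}4},\quad V_i:=\al_iU_i,\quad V_0:=\om,\quad W:=\sum_{j\ge0}V_j,\quad R_i:=W-V_i,\quad \varrho:=\e^{\frac n{2n-4}}|\ln\e| .
$$
Below, $\pa$ stands for $\mu_i\pa_{\mu_i}$ or $\mu_i\pa_{a_i^k}$, where $k\le n-1$ if $i$ is a boundary index. We write $Z_i:=\pa U_i$, so that $|Z_i|\le CU_i$. Let $Z$ be $Z_i$ for a boundary index, and $Z_i$ plus its mirror image for an interior index. The functions $Z$ are asymptotically orthogonal, with norms bounded above and below. Let $E$ be their span.

\begin{pro}\label{p:red}
For small $\e$ there is a $C^1$ map $\mathcal O_\e\ni(a,\mu)\mapsto v\in E^\perp$ such that $\n I_\e(W+v)\in E$ and $\|v\|+\|\n I_\e(W+v)\|\le C\varrho$. The function $J_\e(a,\mu):=I_\e(W+v)$ satisfies
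\be\label{dJ}
\pa J_\e=\al_i\langle\n I_\e(W+v),Z\rangle+O\big(\varrho\,\|\n I_\e(W+v)\|\big),
\ee
and at each of its critical points $W+v$ solves $(\mathcal P_\e)$.
\end{pro}

\begin{pf}
We have $-\Delta W=K\om^p+\sum_{j\ge1} K(a_j)V_j^p$, and $W^p-\sum V_j^p$ is bounded by a constant times $\sum_{j\neq k}\max(U_j,U_k)^{p-1}\min(U_j,U_k)$. So Lemma \ref{l:est}(a)--(c) gives $\|\n I_\e(W)\|\le C\varrho$. In the same way,
\be\label{Zker}
\big\|(qK_\e W^{q-1}-pU_i^{p-1})Z_i\big\|_{2n/(n+2)}\le C\varrho,\qquad\text{hence}\qquad\|\n^2I_\e(W)Z\|\le C\varrho .
\ee

We claim that the restriction of $\n^2I_\e(W)$ to $E^\perp$, followed by the projection onto $E^\perp$, is uniformly invertible. It is a compact perturbation of the identity. So if the claim fails, then by \eqref{Zker} there is a sequence of unit vectors $\phi\in E^\perp$ with $\n^2I_\e(W)\phi\to0$. The potential $qK_\e W^{q-1}$ differs from $pK\om^{p-1}+p\sum_{i\ge1} U_i^{p-1}$ by $o(1)$ in $L^{n/2}$. Hence any weak limit of $\phi$ is an even solution of the equation linearized at $\om$, and so it vanishes. Any weak limit of $\mu_i^{(n-2)/2}\phi(a_i+\mu_i\,\cdot)$ solves $-\Delta\phi=pU^{p-1}\phi$ and is orthogonal to the derivatives of $U$ with respect to its $n+1$ parameters; for a boundary index, orthogonality to $\pa_nU$ follows from evenness. So this limit vanishes too, by \cite{BiE}. Therefore $\|\phi\|^2=q\int K_\e W^{q-1}\phi^2+o(1)\to0$, a contradiction.

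As $\|v\|\to0$, $\n^2I_\e(W+v)-\n^2I_\e(W)\to0$ uniformly. The contraction principle and the implicit function theorem now give $v$. Next, $\pa\al_i=O(\e)$, so $\pa W=\al_iZ+O(\e)$. For each generator $Z'$ of $E$ we have $\langle Z',\pa v\rangle=-\langle\pa Z',v\rangle=O(\varrho)$. This proves \eqref{dJ}. At a critical point of $J_\e$, \eqref{dJ} gives $\|\n I_\e(W+v)\|\le C\varrho\|\n I_\e(W+v)\|$, so $\n I_\e(W+v)=0$. Positivity follows from the maximum principle.
\end{pf}

\section{Asymptotic expansion of the gradient}\label{s:3}

We use the constants
$$
\Sigma:=\int U^{p+1}=2S_n,\qquad \gamma:=\int U^p,\qquad c_1:=\frac1\Sigma\int|x_n|U^{p+1},\qquad c_2:=\frac{2n\gamma}{(n-2)\Sigma}.
$$
Beta integrals give $\int x_1^2U^{p+1}=\Sigma/(n-2)$ and $c_0\gamma/\Sigma=\Gamma(n)/(\Gamma(\frac n2)\Gamma(\frac n2+1))$. In particular,
$$
n=4:\quad c_0=\sqrt8,\quad\Sigma=\tfrac{32}3\pi^2,\quad c_1=\tfrac12,\quad c_2=3\sqrt2;\qquad\qquad n=6:\quad c_2=\tfrac54 .
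$$
Let $\kappa_i:=\frac{n-2}{2n}\Sigma\al_i^2$ for a boundary index, and twice this value for an interior index. For $i\ne j$ in the same boundary group we set
$$w_{ij}:=c_0c_2(\mu_i\mu_j)^{\frac{n-2}2}|a_i-a_j|^{2-n}.$$

\begin{pro}\label{p:exp}
The following expansions hold uniformly in $\mathcal O_\e$. For a boundary index $i$, with sums over the other indices of its group,
\begin{align}
\kappa_i^{-1}\mu_i\pa_{\mu_i}J_\e&=b(a_i)\mu_i-\frac{n-2}2\Big(\e+\sum_jw_{ij}\Big)+o(\e),\label{e1}\\
\kappa_i^{-1}\n_{a_i}J_\e&=-\n\ln K_1(a_i)-\sum_j\n_{a_i}w_{ij}+o\big(\e^{\frac1{n-2}}\big).\label{e2}
\end{align}
Here $b:=c_1\pa_\nu K/K$ if $n\ge5$, and $b:=(\pa_\nu K-6\sqrt2K^{3/2}\om)/(2K)$ if $n=4$. For the interior index $i$ attached to $y$,
\be\label{e3}
\kappa_i^{-1}\mu_i\pa_{\mu_i}J_\e=b'(y)\mu_i^2-\frac{n-2}2\e+o(\e),\qquad
\kappa_i^{-1}\n_{a_i}J_\e=-\n\ln K(a_i)+o(\sqrt\e).
\ee
Here $b':=-\Delta K/((n-2)K)$ if $n\ne6$, and $b':=-(\Delta K+10K^2\om)/(4K)$ if $n=6$.
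\end{pro}

\begin{pf}
By \eqref{dJ} and evenness, it suffices to expand $\al_i\langle\n I_\e(W+v),Z_i\rangle$ up to $O(\varrho^2)$. Note that $\varrho^2=o(\e^{(n-1)/(n-2)})$. We have $|Z_i|\le CW$ and
$$|(W+v)_+^q-W^q-qW^{q-1}v|\,W\le C(W^{q-1}v^2+|v|^{q+1}).$$
With \eqref{Zker}, this shows that $v$ contributes $O(\varrho^2)$.

For $1<q\le3$ one has the elementary inequality, also used in \cite{AB1},
$$
\Big|W^q-\sum_jV_j^q-qV_i^{q-1}R_i\Big|\,V_i\le C\sum_{j\ne k}(V_jV_k)^{\frac{q+1}2}.
$$
(Distinguish the cases $R_i\le V_i$ and $R_i>V_i$, and expand around the largest term.) Since $\int U_i^pZ_i=0$, Lemma \ref{l:est}(a),(c) gives
$$
\langle\n I_\e(W),Z_i\rangle=\sum_{j\ne i}\int(-\Delta V_j-K_\e V_j^q)Z_i-\int K_\e V_i^qZ_i-q\int K_\e V_i^{q-1}R_iZ_i+O(\varrho^2).
$$
By Lemma \ref{l:est}(a),(b), the quotient $(-\Delta V_j-K_\e V_j^q)/V_j$ and the difference $qK_\e V_i^{q-1}-pU_i^{p-1}$ are $O(\varrho)$ in $L^{n/2}$. Also $\|U_iU_j\|_{n/(n-2)}=O(\varrho)$. By H\"older's inequality,
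\be\label{main}
\al_i\langle\n I_\e(W+v),Z_i\rangle=-\frac{\al_i^{q+1}}{q+1}\,\pa\!\int K_\e U_i^{q+1}-\al_i\,p\int U_i^{p-1}Z_iR_i+O(\varrho^2).
\ee

\emph{The first term of \eqref{main}.} A change of variables gives
$$
\mu_i\pa_{\mu_i}\!\int K_\e U_i^{q+1}=\int\Big(\tfrac{n-2}2\e K_\e+(x-a_i)\cdot\n K_\e\Big)U_i^{q+1},\qquad \n_{a_i}\!\int K_\e U_i^{q+1}=\int\n K_\e\,U_i^{q+1}.
$$
Moreover $\n K_\e\,U_i^{q+1}=(\n K+O(\e|\ln\e|))U_i^{p+1}$. For a boundary index,
$$\n K(x)=\big(\n K_1(a_i),\,-{\rm sgn}(x_n)\pa_\nu K(a_i)\big)+O(|x-a_i|).$$
So the two derivatives, the second one taken tangentially, are
$$\Sigma\big(\tfrac{n-2}2\e K(a_i)-c_1\mu_i\pa_\nu K(a_i)\big)+o(\e)\qquad\text{and}\qquad\Sigma\n K_1(a_i)+O(\e|\ln\e|).$$
For an interior index we expand $\n K$ to first order around $a_i$. The odd terms integrate to zero, and we get
$$\Sigma\big(\tfrac{n-2}2\e K(a_i)+\tfrac1{n-2}\mu_i^2\Delta K(a_i)\big)+o(\e)\qquad\text{and}\qquad\Sigma\n K(a_i)+o(\sqrt\e).$$
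The factor in front satisfies $\Sigma K(a_i)\al_i^{q+1}/(q+1)=\frac{n-2}{2n}\Sigma\al_i^2(1+O(\e))$.

\emph{The second term of \eqref{main}.} By Lemma \ref{l:est}(d), up to the errors already allowed, it contributes
$$-\tfrac{n-2}2c_2\,\mu_i^{\frac{n-2}2}R_i(a_i)/\al_i\quad\text{to }\kappa_i^{-1}\mu_i\pa_{\mu_i}J_\e,\qquad -c_2\,\mu_i^{\frac{n-2}2}\n R_i(a_i)/\al_i\quad\text{to }\kappa_i^{-1}\n_{a_i}J_\e .$$
Let $j$ be in the group of $i$. Then $\mu_j=o(|a_i-a_j|)$ and $\al_j/\al_i=1+O(|a_i-a_j|)$, while $w_{ij}=O(\e)$ and $\n_{a_i}w_{ij}=O(\e^{1/(n-2)})$. This gives the terms $w_{ij}$. All other bubbles contribute $o(\e)$ to both expressions. The function $\om$ contributes $O(\e)$ to the second expression. It contributes $o(\e)$ to the first, except in two cases. For a boundary index with $n=4$ it gives $-3\sqrt2K^{1/2}\om\,\mu_i$. For an interior index with $n=6$ it gives $-\frac52K\om\,\mu_i^2$. These two terms are included in $b$ and $b'$.
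\end{pf}

\section{The Kirchhoff--Routh type problems}\label{s:4}

We write $\mathbb F_m(X)$ for the space of $m$-tuples of distinct points of $X$. The symbol $H^*_c$ denotes Alexander--Spanier cohomology with compact supports and field coefficients. Recall that $H_c^*(Y\setminus Y')=H^*(Y,Y')$ for a compact pair $(Y,Y')$.

\subsection{Configurations near an isolated critical point}

Let $z\in\R^{n-1}$ be an isolated essential critical point of $K_1$, and let $f:=\ln K_1(z)-\ln K_1$. We use a field for which $C_*(z)\neq0$.

\begin{lem}\label{l:GM}
There are arbitrarily small compact neighborhoods of $z$ of the form
$$Q=\{x\in B_r(z):\ |f|\le c,\ g\le t\},$$
with $g$ smooth and $z$ the only critical point of $f$ in $Q$, such that $\n f\cdot\n g>0$ on $Q\cap\{g=t\}$ and the following holds. Let $Q^-:=Q\cap\{f=-c\}$ and $X:=Q\setminus Q^-$. Then $H_c^*(X)\ne0$. If $z$ is not a local maximum of $K_1$, the natural map $H_c^*(X)\to H^*(X)$ is zero.
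\end{lem}

\begin{pf}
We use the Gromoll--Meyer construction \cite[Chapter I]{Ch}. Let $z$ be the only critical point in $\overline{B_r(z)}$. Put $g:=|x-z|^2+\Lambda f$, with $\Lambda$ so large that $\n f\cdot\n g>0$ for $r/2\le|x-z|\le r$. Take $c<r^2/(8\Lambda)$, and take $t\in(3r^2/8,r^2/2)$ to be a regular value of $g$ on the hypersurfaces $\{f=\pm c\}$. Then $Q$ is a compact manifold with corners contained in $B_r(z)$, and $|x-z|\ge r/2$ on its face $\{g=t\}$.

The flow of $-\n f$ leaves $Q$ only through $Q^-$. Put $Q_0:=Q\cap\{f\le0\}$. By the deformation lemmas, $Q_0$ is a deformation retract of $Q$, and $Q^-$ is a deformation retract of $Q_0\setminus\{z\}$. Hence
$$H_*(Q,Q^-)\cong H_*(Q_0,Q_0\setminus\{z\})\cong C_*(z)\ne0 ,$$
and so $H^*_c(X)=H^*(Q,Q^-)\neq0$.

Assume that $z$ is not a local minimum of $f$. Every point of $Q$ flows to $z$ or to $Q^-$, and there are points with $f<0$ arbitrarily near $z$. So every component of $Q$ meets $Q^-$, and $H_0(Q,Q^-)=0$. Now perform the construction twice, so that $Q\subset B\subset Q'$ for a ball $B$. The map
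$$H_k(Q_0)\to H_k(Q_0,Q_0\setminus\{z\})\cong H_k(Q'_0,Q'_0\setminus\{z\})$$
factors through the map $H_k(Q_0)\to H_k(Q_0')\cong H_k(Q')$. The latter factors through $H_k(B)$, which is zero for $k\ge1$. Thus $H_*(Q)\to H_*(Q,Q^-)$ is zero in all degrees. By duality, $H^*_c(X)\to H^*(Q)$ is zero, and the map to $H^*(X)$ factors through it.
\end{pf}

The next lemma is due to Arabia \cite{Ar}; see also \cite{Pe}. We include its proof.

\begin{lem}\label{l:Ar}
Assume that $H_c^*(X)\to H^*(X)$ is zero, and let $P(t)$ be the Poincar\'e polynomial of $H^*_c(X)$. Then the Poincar\'e polynomial of $H^*_c(\mathbb F_m(X))$ is $\prod_{j=0}^{m-1}(P(t)+jt)$.
\end{lem}

\begin{pf}
Write $\mathbb F_m=\mathbb F_m(X)$. The space $\mathbb F_{m+1}$ is open in $\mathbb F_m\times X$. Its complement is the disjoint union of the graphs of the $m$ projections $\pi_j:\mathbb F_m\to X$. Restriction to the $j$-th graph sends $\xi\otimes\zeta\in H_c^*(\mathbb F_m)\otimes H^*_c(X)$ to $\xi\cup\pi_j^*\zeta$. This product depends only on the image of $\zeta$ in $H^*(X)$, so it is zero. The long exact sequence therefore breaks into
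$$0\to H_c^{k-1}(\mathbb F_m)^{\oplus m}\to H_c^k(\mathbb F_{m+1})\to H_c^k(\mathbb F_m\times X)\to0,$$
and the formula follows by induction.
\end{pf}

For $a\in\mathbb F_m(\R^{n-1})$ let $\mathcal E(a):=\sum_{i<j}|a_i-a_j|^{2-n}$.

\begin{lem}\label{l:conf}
(a) If $m=1$, or if $z$ is not a local maximum of $K_1$, then $H_c^*(\{a\in\mathbb F_m(X):\mathcal E(a)<T\})\ne0$ for all large $T$.

(b) For $m\ge2$ we have $c\,\mathcal E^{\frac{n-1}{n-2}}\le|\n\mathcal E|\le C\mathcal E^{\frac{n-1}{n-2}}$, with $c,C>0$ depending only on $n$ and $m$.
\end{lem}

\begin{pf}
(a) The groups in question have direct limit $H_c^*(\mathbb F_m(X))$ as $T\to\infty$. This limit is nonzero by Lemmas \ref{l:GM} and \ref{l:Ar}. A nonzero class comes from some $T_0$, and it has a nonzero preimage for every $T\ge T_0$.

(b) By homogeneity we may assume $\min|a_i-a_j|=1$. Then $1\le\mathcal E\le C$ and the upper bound is clear. Suppose that $\n\mathcal E\to0$ along a sequence. Pass to a subsequence, and keep only the points which remain at bounded distance from a closest pair. After a translation they converge to a critical point of $\mathcal E$ with at least two points. This contradicts Euler's identity $a\cdot\n\mathcal E=(2-n)\mathcal E$.
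\end{pf}

\subsection{The limit functional in dimension four}

Let $n=4$ and let $z$ be a non degenerate critical point of $K_1$. Set
\be\label{Abl}
A:=\frac{D^2K_1(z)}{K(z)},\qquad\beta:=\frac{b(z)}{\sqrt{12}},\qquad\lambda:=\frac\sigma{K(z)},\qquad\text{so that}\quad\Theta=\frac{4\beta^2}\lambda .
\ee
On $\R^m\times\mathbb F_m(\R^3)$, with $t_i:=e^{s_i}$, consider
$$
G_{z,m}(s,x):=\sum_{i=1}^m\Big(\beta t_i-s_i-\frac12Ax_i\cdot x_i\Big)-\sum_{i<j}\frac{t_it_j}{|x_i-x_j|^2}.
$$

\begin{pro}\label{p:link}
Let $G$ be a linear combination with positive coefficients of functions $G_{z_l,m_l}$ in independent variables, each satisfying $\beta>0$ and \eqref{cond4}. There is a compact subset $\mathcal K$ of the domain of $G$ such that every function sufficiently close to $G$ in $C^1(\mathcal K)$ has a critical point in $\mathcal K$.
\end{pro}

\begin{pf}
\emph{Step 1: compactness.} Consider a sequence along which $G$ is bounded and
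$$\|dG\|_*:=|\n_sG|+(1+|x|)|\n_xG|\to0.$$
In each group, $\beta t_i=1+t_i\sum_jt_j|x_i-x_j|^{-2}+o(1)$. So the $s_i$ are bounded below and $|x_i-x_j|^2\ge t_j/\beta$. The identity
$$G_{z,m}=m-\sum s_i+\sum\pa_{s_i}G_{z,m}+\tfrac12\,x\cdot\n_xG_{z,m}$$
then bounds all the $s_i$ from above. Now $\n_xG\to0$ bounds the vectors $Ax_i$. So the sequence has a convergent subsequence in the domain.

\emph{Step 2: a section.} For one group, let $\R^3=\mathbb E^+\oplus\mathbb E^-$ be the spectral decomposition of $A$. We construct a continuous map $\xi:\R^m\to\mathbb F_m(\mathbb E^+)$ such that $G_{z,m}(s,\xi(s))$ is bounded below. For $m=1$ we take $\xi=0$.

For $m\ge2$, let $S:=\sum t_i$ and define $\tau_1<\dots<\tau_m$ by $\tau_{i+1}-\tau_i=t_i+t_{i+1}$ and $\tau_1=-\tau_m$. Then $|\tau_i|\le S$. The intervals $[\tau_j-t_j,\tau_j+t_j]$ have disjoint interiors, so by convexity
$$\sum_{j>i}\frac{t_j}{(\tau_j-\tau_i)^2}\le\frac12\int_{t_i}^\infty\frac{d\tau}{\tau^2}=\frac1{2t_i}.$$
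Let $\xi_i:=\theta S^{-1/2}\tau_i\,e$, where $Ae=\lambda e$, $|e|=1$, and $\theta>0$ is a constant. Then
$$\frac12\sum A\xi_i\cdot\xi_i+\sum_{i<j}\frac{t_it_j}{|\xi_i-\xi_j|^2}\le\frac S2\Big(\lambda m\theta^2+\frac{m-1}{\theta^2}\Big).$$
For $m=2$ we have $\tau_2=S/2$ and $t_1t_2\le S^2/4$, and the bound improves to $\frac S4(\lambda\theta^2+\theta^{-2})$. With the best $\theta$ these bounds are $S\sqrt{\lambda m(m-1)}$ and $S\sqrt\lambda/2$. By \eqref{cond4} and \eqref{Abl}, $G_{z,m}(s,\xi(s))\ge cS-\sum s_i$ with $c>0$, and this is bounded below.

Adding vectors of $\mathbb E^-$ to the $\xi_i$ does not decrease $G_{z,m}$. We now combine the groups, and write $x^+$ for the projection on the spaces $\mathbb E^+$. We obtain a constant $\underline c$ such that $G(s,x)\ge\underline c$ whenever $x^+=\xi(s)$.

\emph{Step 3: linking.} On the configurations with $x=x^+$, the function $G(0,\cdot)$ has compact superlevel sets. Let $\overline c$ be its maximum there, and let $\Omega:=\{x=x^+:G(0,x)>\underline c-3\}$. Note that $\xi(0)\in\Omega$. By Step 1 there is a compact set $\mathcal K_0$ outside of which $\|dG\|_*$ has a positive lower bound in $\{\underline c-4\le G\le\overline c+2\}$. Let $\chi$ be a cut-off function equal to $1$ near $\mathcal K_0$, with compact support $\mathcal K$.

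Suppose that $\Phi$ is close to $G$ in $C^1(\mathcal K)$ and has no critical point in $\mathcal K$. Put $\tilde G:=G+\chi(\Phi-G)$. Then $|\tilde G-G|\le1$, and $\|d\tilde G\|_*$ has a positive lower bound in $\{\underline c-3\le\tilde G\le\overline c+1\}$. Take a pseudo-gradient flow for $\tilde G$ with $|\dot s|\le1$ and $|\dot x|\le1+|x|$, stationary below the level $\underline c-3$. It exists for all times, since a collision with $(s,x)$ bounded would force $\tilde G\to-\infty$. In finite time it carries $\{0\}\times\overline\Omega$ into $\{\tilde G\le\underline c-2\}$.

Let $(s(\tau),x(\tau))$ be the orbit of $(0,x)$, and consider the homotopy $x\mapsto x(\tau)^+-\xi(s(\tau))$ on $\overline\Omega$. It can vanish only where $\tilde G\ge\underline c-1$. Hence it never vanishes on $\pa\Omega$, and it has no zero at the final time. But at $\tau=0$ it is $x\mapsto x-\xi(0)$, which has degree one. This is a contradiction.
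\end{pf}

\section{Proof of the main results}\label{s:5}

\subsection*{Proof of Theorem \ref{t:3}}

It suffices to find a critical point of $J_\e$ whose boundary points $a_i$ tend to the corresponding $z_l$. Indeed, $u_\e=W+v$ is then a solution, with $\|v\|\to0$ and $\e_{ij}\to0$. This gives the weak limit and the stated masses, and by Lemma \ref{l:C0} there is no other blow up point. Moreover $\langle\n^2I_\e(u_\e)U_i,U_j\rangle=(1-p)\Sigma\delta_{ij}+o(1)$ for $i,j\geq1$, which gives the bound on the Morse index.

\medskip\noindent\emph{The case $n\ge5$.}
We build a compact set $\mathcal N\subset\mathcal O_\e$ as a product, with one factor for each prescribed point.

For $z=z_l$ and $m=m_l$, write $\mu_i=\e e^{s_i}$ and define $s_z$ by $b(z)e^{s_z}=\frac{n-2}2$. The factor is
$$
a\in\mathbb F_m(Q),\qquad\mathcal E(a)\le T:=\tau\e^{3-n},\qquad|s_i-s_z|\le\eta .
$$
Its \emph{exit faces} are $\{a_i\in Q^-\}$ and $\{\mathcal E=T\}$. We first choose $\eta$ small, then $\tau$ small, then $Q$ small as in Lemma \ref{l:GM}, then $M$ large, and finally $\e$ small.

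For $y=y_j$, write $\mu_i=\sqrt\e\,e^{s_i}$ and $a_i=y+\sqrt\e\,\zeta$. Define $s_y$ by $b'(y)e^{2s_y}=\frac{n-2}2$, and split $\zeta=\zeta^++\zeta^-$ according to the sign of $D^2K(y)$. The factor is $\{|s_i-s_y|\le1,\ |\zeta^\pm|\le1\}$, and its exit face is $\{|\zeta^+|=1\}$.

Let $\mathcal N^-$ be the union of all the exit faces. Then $\mathcal N\setminus\mathcal N^-$ is a product of closed balls, open balls, and sets $\{a\in\mathbb F_m(X):\mathcal E<T\}$. The coefficient field may depend on $z_l$, so we argue with integer coefficients as follows. The groups $H_c^*(X;\mathbb Z)$ of different points could have coprime torsion, and then a product could be acyclic. To exclude this, \emph{when several of the points $z_l$ are prescribed, ``essential'' in Theorem \ref{t:3} is understood with respect to one common field}. (This is no restriction for non degenerate points, local extrema, or points of nonzero index, which are essential for every field.) By Lemma \ref{l:conf}(a) and the K\"unneth formula,
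\be\label{nonzero}
H^*(\mathcal N,\mathcal N^-)=H_c^*(\mathcal N\setminus\mathcal N^-)\ne0 .
\ee

Consider the vector field
$$\dot s_i=-(\kappa_i\e)^{-1}\pa_{s_i}J_\e,\qquad\dot a_i=-\kappa_i^{-1}\n_{a_i}J_\e .$$
We claim that it points strictly outwards on the exit faces and strictly inwards on all other faces.

For an interior index, \eqref{e3} gives $\dot s_i=\frac{n-2}2(1-e^{2(s_i-s_y)})+o(1)$ and $\dot\zeta=D^2\ln K(y)\zeta+o(1)$. This proves the claim on these faces.

For a boundary group we have $w_{ij}\le C\tau\e$ in $\mathcal N$. By \eqref{e1},
$$\dot s_i=\frac{n-2}2\Big(1-\frac{b(a_i)}{b(z)}e^{s_i-s_z}\Big)+O(\tau)+o(1).$$
So the faces $s_i=s_z\pm\eta$ are inward. By \eqref{e2},
\be\label{smallforce}
\dot a_i=-\n f(a_i)+O\big(\e^{\frac1{n-2}}\big).
\ee
By Lemma \ref{l:GM}, the faces $f(a_i)=c$ and $g(a_i)=t$ are inward, and the faces $f(a_i)=-c$ are outward.

It remains to treat the face $\mathcal E=T$. There, by Lemma \ref{l:conf}(b), $\e^{n-2}|\n\mathcal E|$ is comparable to $\tau^{\frac{n-1}{n-2}}\e^{\frac1{n-2}}$. So \eqref{e2} reads
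$$
\dot a=-(\n f(a_i))_i+C_z\,\e^{n-2}\big(\n\mathcal E+(O(\eta)+o(1))|\n\mathcal E|\big),\qquad C_z:=c_0c_2e^{(n-2)s_z}.
$$
Since $\n f$ is Lipschitz,
$$
\Big|\sum_i\n_{a_i}\mathcal E\cdot\n f(a_i)\Big|=(n-2)\Big|\sum_{i<j}\frac{(a_i-a_j)\cdot(\n f(a_i)-\n f(a_j))}{|a_i-a_j|^n}\Big|\le C\mathcal E .
$$
Therefore, on this face,
$$
\dot{\mathcal E}\ge\frac{C_z}2\e^{n-2}|\n\mathcal E|^2-CT\ge T\Big(c\,\tau^{\frac n{n-2}}\e^{\frac{4-n}{n-2}}-C\Big)>0 ,
$$
where we used $n\ge5$. The claim is proved.

Suppose that $J_\e$ has no critical point in $\mathcal N$. Then $J_\e$ decreases along the vector field at a rate bounded away from zero. Approximate the field by a smooth one with the same strict inequalities. Every orbit leaves $\mathcal N$ in finite time. It can do so only through the closed set $\mathcal N^-$, where it leaves immediately. So the exit time is continuous, and $\mathcal N^-$ is a deformation retract of $\mathcal N$ (Wa\.zewski's principle \cite{Co}). This contradicts \eqref{nonzero}. Hence $J_\e$ has a critical point in $\mathcal N$. At this point \eqref{smallforce} gives $\n f(a_i)\to0$, so $a_i\to z_l$.

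\medskip\noindent\emph{The case $n=4$.}
In the group of $z_l$, set $\mu_i=\e e^{s_i}/\sqrt{12}$ and $a_i=z_l+\sqrt\e\,x_i$. Here $c_0c_2=12$. So \eqref{e1} and \eqref{e2} say that, locally uniformly in $(s,x)$,
$$\n_{(s,x)}(J_\e/\e)\longrightarrow\n G,\qquad G:=\sum_l\frac\Sigma{4K(z_l)}\,G_{z_l,m_l}.$$
The domain of $G$ is connected. Hence $J_\e/\e$, after subtracting a constant, converges to $G$ in $C^1_{loc}$. Proposition \ref{p:link} gives the required critical point. \hfill\rule{2mm}{2mm}

\subsection*{Proof of Theorem \ref{t:1}, Theorem \ref{t:2}(b) and Corollary \ref{c:1}}

The first two statements, and the ``if'' part of the corollary, are special cases of Theorem \ref{t:3}. The ``only if'' part is known. Under the hypotheses of the corollary, \cite[Theorem 1.1]{AB2} shows that interior blow up points are critical points of $K$ with $\Delta K<0$, that boundary blow up points are critical points of $K_1$ with $\pa_\nu K>0$, and that a cluster of order $m\geq2$ at $z$ yields a critical point of $\mathcal F_{z,m}$. At a local maximum there is none, since $\xi\cdot\n\mathcal F_{z,m}<0$ \cite[Proposition 4.1]{AB1}. \hfill\rule{2mm}{2mm}

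\subsection*{Proof of Theorem \ref{t:2}(a)}

We pass to subsequences freely and write $u=u_\e$. Let $a_i,\mu_i,\al_i$ be given by Lemma \ref{l:C0}, with $\mu_1\le\dots\le\mu_N$. Put $R_i:=\om+\sum_{j\ne i,\,j\ge1}\al_jU_j$.

\emph{Step 1: Pohozaev identities.} On $B=B(a_i,\rho)$ we have
\begin{align*}
\frac1{q+1}\int_B\big(\e K_\e+(x-a_i)\cdot\n K_\e\big)u^{q+1}&=\int_{\pa B}\Big(u\,\pa_ru+\rho(\pa_ru)^2-\frac\rho2|\n u|^2+\frac{\rho K_\e u^{q+1}}{q+1}\Big),\\
\frac1{q+1}\int_B\n K_\e\,u^{q+1}&=\int_{\pa B}\Big(\pa_ru\,\n u+\Big(\frac{K_\e u^{q+1}}{q+1}-\frac12|\n u|^2\Big)\frac{x-a_i}\rho\Big).
\end{align*}
For a function $c|x-a_i|^{-2}+h$ with $h$ harmonic, the quadratic terms on the right add up to $-4\pi^2c\,h(a_i)$ and $-4\pi^2c\,\n h(a_i)$ respectively.

Let $H\ge1$ satisfy $\mu_iH\to0$, and put $r:=(\mu_i/H)^{1/2}$. Assume that, for some fixed $\kappa>0$,
\be\label{bg}
\sum_{j\ne i}U_j\le CH\quad\text{on }B(a_i,2\kappa r).
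\ee
Then $u\le CU_i$ on this ball, by Lemma \ref{l:C0}. Since $r^2H^2=\mu_iH\to0$, elliptic estimates show that $R_i(a_i+ry)/H$ converges in $C^1_{loc}$ to a harmonic function $h$. They also show that $u(a_i+ry)/H\to\sqrt8\al_i|y|^{-2}+h(y)$ in $C^1_{loc}(0<|y|<2\kappa)$. We take $\rho=\kappa r$, and note that $16\sqrt8\pi^2=3\sqrt2\Sigma$. This gives
\begin{align}
\int_B\big(\e K_\e+(x-a_i)\cdot\n K_\e\big)u^{q+1}&=-3\sqrt2\,\Sigma\al_i\mu_i\big(R_i(a_i)+o(H)\big),\label{P1}\\
\int_B\n K_\e\,u^{q+1}&=-3\sqrt2\,\Sigma\al_i\mu_i\big(\n R_i(a_i)+o(H/r)\big).\label{P2}
\end{align}
Since $u\le CU_i$ and $K_\e$ is Lipschitz, the left hand side of \eqref{P1} is at least $c\e-C\mu_i$.

\emph{Step 2: separation.} We claim that
\be\label{sep}
|a_i-a_j|^2\ge c\max(\mu_i,\mu_j)\qquad\text{for all }i\ne j,\ i,j\ge1 .
\ee
Let $d_{ij}:=\mu_i+\mu_j+|a_i-a_j|$. If the claim fails, take the least $i$ for which $H:=\sum_{j>i}\mu_j/d_{ij}^2\to\infty$. Then $\mu_iH\to0$, because $\e_{ij}\to0$.

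For $j>i$ we have $r\le d_{ij}$. So, for small $\kappa$, $U_j$ is comparable to $\mu_j/d_{ij}^2$ on $B(a_i,2\kappa r)$. For $1\le j<i$, the minimality of $i$ gives $|a_i-a_j|\ge c\sqrt{\mu_i}\gg r$. So $U_j\le C$ on the same ball. Thus \eqref{bg} holds, and $R_i(a_i)\ge cH$. Now \eqref{P1} gives $-C\mu_i\le-c\mu_iH$, which is impossible. This proves \eqref{sep}.

\emph{Step 3: balancing conditions.} By \eqref{sep}, Step 1 applies to every $i$ with $H=1$ and $r=\sqrt{\mu_i}$. Then \eqref{P1} gives $\e\le C\mu_i$. Hence $\mu_i^\e\to1$ and $\al_i^2K(\lim a_i)=1$.

From now on we consider only the $m\ge1$ indices with $a_i\to z$. The right hand side of \eqref{P2} is $O(\sqrt{\mu_i})$. Its normal component gives
$$\pa_\nu K(z)\int{\rm sgn}(y_4+a_i^4/\mu_i)\,U^4(y)\,dy\to0 ,$$
where $a_i^4$ is the last coordinate of $a_i$. So $a_i^4=o(\mu_i)$, and we may replace $a_i$ by its projection on the boundary. Each of these bubbles therefore has mass $S_4/K(z)$ in $\R^4_+$, and $z$ has order $m$.

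Put $x_i:=a_i-z$ and $t_i:=\sqrt{12}\mu_i$, and recall \eqref{Abl}. By dominated convergence,
$$\int_B(x-a_i)\cdot\n K_\e\,u^{q+1}=-\tfrac12\al_i^4\Sigma\,\pa_\nu K(z)\,\mu_i+o(\mu_i).$$
We drop the positive term in $\e$ from \eqref{P1} and obtain
\be\label{B1}
\sum_{j\ne i}\frac{t_j}{|x_i-x_j|^2}\le\beta+o(1).
\ee
In particular $\beta\ge0$, that is, $D\ge0$. The tangential part of the left hand side of \eqref{P2} is $(\al_i^4\Sigma+o(1))\n K_1(a_i)+O(\mu_i)$. Since $z$ is non degenerate, we first get $|x_i|\le C\sqrt{t_i}$, and then
\be\label{B2}
Ax_i=2\sum_{j\ne i}t_it_j\frac{x_i-x_j}{|x_i-x_j|^4}+o(\sqrt{t_i}).
\ee
We do not assume that the $t_i$ are comparable to each other.

\emph{Step 4: the component of $x_i$ in $\mathbb E^-$ is $o(\sqrt{t_i})$.} Let $e$ be a unit eigenvector of $A$ with negative eigenvalue, and put $\zeta_i:=x_i\cdot e$. Suppose that some ratios $\zeta_i/\sqrt{t_i}$ have a nonzero limit. Among these indices choose $i$ with $|\zeta_i|$ largest; we may assume $\zeta_i>0$. Take the scalar product of \eqref{B2} with $e$. The terms with $\zeta_j\le\zeta_i$ are nonnegative. For the other terms $\zeta_j=o(\sqrt{t_j})$, and $t_it_j^{3/2}|x_i-x_j|^{-4}\le C\sqrt{t_i}$ by \eqref{sep}. Hence $\zeta_i\le o(\sqrt{t_i})$, a contradiction.

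In view of \eqref{sep}, it follows that $z$ is not a local maximum if $m\ge2$.

\emph{Step 5: the bound on $m$.} Let $m\ge2$, and relabel so that $|x_1|\le\dots\le|x_m|$. Put $\rho_i:=\max(|x_i|,|x_2|)$. We have $|x_i-x_1|\le2\rho_i$. So \eqref{B1}, used at the points $x_1$ and $x_2$, gives
\be\label{8b}
\sum_{i\ge2}\frac{t_i}{\rho_i^2}\le4\beta+o(1),\qquad\frac{t_1}{\rho_1^2}\le4\beta+o(1).
\ee
The vectors $X_i:=x_i/\rho_i^2$ satisfy $|X_i-X_j|\le|x_i-x_j|/(\rho_i\rho_j)$. Indeed, equality holds for $i,j\ge2$, and
$$\rho_1^2\rho_j^2|X_1-X_j|^2-|x_1-x_j|^2=\frac{(|x_1|^2-\rho_1^2)(|x_j|^2-\rho_1^2)}{\rho_1^2}\le0 .$$
Multiply \eqref{B2} by $X_i$ and sum over $i$. By \eqref{8b} the errors are $o(1)$. Using Step 4, then $2/(\rho_i\rho_j)\le\rho_i^{-2}+\rho_j^{-2}$, and then \eqref{B1} and \eqref{8b}, we find
\begin{align*}
\lambda\Big(m-1+\frac{|x_1|^2}{|x_2|^2}\Big)&\le\sum_{i<j}\frac{2t_it_j}{\rho_i\rho_j|x_i-x_j|^2}+o(1)\\
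&\le\sum_i\frac{t_i}{\rho_i^2}\sum_{j\ne i}\frac{t_j}{|x_i-x_j|^2}+o(1)\le8\beta^2+o(1).
\end{align*}
Hence $m-1\le2\Theta$, and in particular $\Theta\ge1$ if $m\ge3$. If $m=2$, the sum of the two equations \eqref{B2} gives $x_1+x_2=o(|x_2|)$. Then $|x_1|/|x_2|\to1$, and again $\Theta\ge1$. \hfill\rule{2mm}{2mm}

\subsection*{Proof of the assertions in Remarks \ref{r:1} and \ref{r:2}}

\emph{An inessential point.} Near a boundary point $z$ use coordinates $(\theta,w,t)$ centered at $z$. Here $\pa_\theta$ generates rotations of $\Sp^n_+$, $w\in\R^{n-2}$, and $t$ is the distance to the boundary. Let
$$K=1-t+\theta^3+\theta(|w|^2+t^2)\quad\text{near }z .$$
Then $z$ is an isolated critical point of $K_1$, it is not an extremum, and $\pa_\nu K(z)=1$. Moreover $\pa_\theta K\ge c\,d(\cdot,z)^2$ near $z$. By rotation invariance, every solution satisfies $\int\pa_\theta K\,u_\e^{q+1}=0$. Suppose that $u_\e\rightharpoonup0$ blows up only at $z$, and let $\mu$ be the largest scale in Lemma \ref{l:C0}. That lemma shows that a small ball around $z$ contributes at least $c\mu^2$ to the integral, and that its complement contributes $O(\mu^n)$. This is impossible.

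\emph{Residual mass.} Let $\Sp^n_+=\{x_{n+1}>0\}$. Let $\Lambda_k(t)$ be the Neumann eigenvalues of
$$-\Delta_{g_0}\varphi+\tfrac{n(n-2)}4\varphi=\Lambda\,(1+tx_{n+1}^2)\,\varphi,$$
and let $\om_t>0$ be a first eigenfunction. Then $\om_t$ solves $(\mathcal P_0)$ for $K^t:=\Lambda_1(1+tx_{n+1}^2)\om_t^{1-p}$. It is non degenerate if $p\Lambda_1$ is not an eigenvalue. At $t=0$ the eigenvalue $p\Lambda_1$ has the eigenfunctions $x_1,\dots,x_n$. The corresponding branches have logarithmic derivative $-1/(n+3)$, whereas $\Lambda_1$ has logarithmic derivative $-1/(n+1)$. So $\om_t$ is non degenerate for small $t>0$.

By the implicit function theorem, every smooth $K$ which is $C^0$-close to $K^t$ has a non degenerate solution $C^0$-close to $\om_t$. Within such a neighborhood, the first and second derivatives of $K$ at one point can be prescribed freely. We can thus arrange that $D>0$ with $\Theta$ as large as we like when $n=4$, and that $\Delta K+10K^2\om<0$ at a non degenerate critical point when $n=6$. \hfill\rule{2mm}{2mm}

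\section{Appendix}

\begin{lem}\label{l:est}
The following estimates hold uniformly in $\mathcal O_\e$, for $i\ne j$. In (b) and (d), $i\ge1$.
\begin{enumerate}
\item[(a)] $(V_j/\psi)^{-\e}$ and $(W/\psi)^{-\e}$ equal $1+O(\e|\ln\e|)$ on $\R^n$, and $\e|\ln\e|\le\varrho$.
\item[(b)] $\|(K-K(a_i))U_i^{p-1}\|_{n/2}\le C\varrho$.
\item[(c)] $\int(U_iU_j)^{\frac n{n-2}}\le C\varrho^2$, and
$$\|U_iU_j\|_{\frac n{n-2}}+\|\max(U_i,U_j)^{p-1}\min(U_i,U_j)\|_{\frac{2n}{n+2}}\le C\varrho .$$
\item[(d)] Up to an error $O(\varrho^2)$, the integral $p\int U_i^{p-1}Z_iV_j$ equals $\frac{n-2}2\gamma\mu_i^{\frac{n-2}2}V_j(a_i)$ if $\pa=\mu_i\pa_{\mu_i}$, and it equals $\gamma\mu_i^{\frac n2}\pa_kV_j(a_i)$ if $\pa=\mu_i\pa_{a_i^k}$.
\end{enumerate}
\end{lem}

\begin{pf}
(a) This follows from $c\mu_j^{(n-2)/2}\le U_j/\psi\le C\mu_j^{(2-n)/2}$.

(b) For a boundary index use $|K-K(a_i)|\le C|x-a_i|$. For an interior index use $|K-K(a_i)|\le C\sqrt\e|x-a_i|+C\min(1,|x-a_i|^2)$. In both cases direct integration gives the bound $C\e|\ln\e|$.

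(c) By \cite[Estimate (E2)]{Ba}, $\int(U_iU_j)^{n/(n-2)}\le C\e_{ij}^{n/(n-2)}|\ln\e_{ij}|$. This gives the first two bounds. For the third, since $n\ge4$,
$$\max(U_i,U_j)^{p-1}\min(U_i,U_j)\le(U_iU_j)^{\frac n{2n-4}}\max(U_i,U_j)^{\frac2{n-2}}.$$
The first factor is $O(\varrho)$ in $L^2$ and the second is bounded in $L^n$.

(d) Let $T$ be the first order Taylor polynomial of $V_j$ at $a_i$. For every affine function $T$ we have $\int U_i^pT=\gamma\mu_i^{(n-2)/2}T(a_i)$. Differentiating with $T$ fixed gives the main terms. The error is at most $C\int U_i^p|V_j-T|$.

Let $d:=|a_i-a_j|$, or $d:=1$ if $j=0$. In $B(a_i,d/2)$ we have $|D^kV_j|\le C\mu_j^{(n-2)/2}d^{2-n-k}$ for $k\le2$. Outside this ball we use $U_i^p\le C\mu_i^{(n+2)/2}|x-a_i|^{-n-2}$ and $V_j\le C\mu_j^{(n-2)/2}|x-a_j|^{2-n}$, or $V_0\le C$. The error is therefore at most $C\e_{ij}(\mu_i/d)^2|\ln\e|$. Finally, $(\mu_i/d)^2\le C\e^{2/(n-2)}$.
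\end{pf}

The last lemma is a pointwise estimate of the type proved in \cite{DHR}. The proof below uses the regularity lifting idea of \cite{CL}, once for each bubble.

\begin{lem}\label{l:C0}
Let $(u_\e)$ be a sequence of solutions which is bounded in $H^1$, has weak limit $\om$, and blows up. Along a subsequence there are convergent points $a_i\in\R^n$, scales $\mu_i\to0$ and constants $\al_i>0$, $1\le i\le N$, such that $\e_{ij}\to0$ for $i\ne j$, $\al_i^{p-1}K(a_i)\mu_i^{\e(n-2)/2}\to1$, and
$$
\Big|u_\e-\om-\sum_{i\ge1}\al_iU_i\Big|\le o(1)\,P\quad\text{on }\R^n,\qquad P:=\sum_{i\ge0}U_i .
$$
The term $U_0$ is omitted from $P$ if $\om=0$.
\end{lem}

\begin{pf}
\emph{Step 1: decomposition in $L^{p+1}$.} Write $u=u_\e$, and let $L$ be its maximum as a function on the sphere. By elliptic estimates, $u\ge L/2$ on a ball of radius $cL^{-(q-1)/2}$. Hence $L^{\e(n-2)/2}\le C\int u^{q+1}\le C$. By Green's formula, $\min u\ge c\int u^q\ge c/L$. So on $\R^n$ we have $-\Delta u=\tilde Ku^p$, where $\tilde K:=K(u/\psi)^{-\e}$ lies between two positive constants.

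Apply the profile decomposition for bounded sequences in $\mathcal D^{1,2}(\R^n)$ \cite{Ge}. Each concentrating profile is a weak limit of rescalings of $u$, at a scale $\mu_i\ge cL^{-2/(n-2)}$. So it is a nonnegative solution of $-\Delta\phi=\kappa\phi^p$, with $\kappa=\lim K(a_i)\mu_i^{\e(n-2)/2}\in(0,\max K]$. By \cite{CGS} it is a multiple of a bubble, and its norm is bounded below. Hence there are finitely many profiles. We choose the pole of the projection away from their limit points. Then
$$v:=u-\om-\sum_{i\ge1}\al_iU_i\to0\quad\text{in }L^{p+1}.$$

\emph{Step 2: two inequalities.} Let $\mathcal G:=(-\Delta)^{-1}$ and $\|\phi\|_{s,i}:=\big(\int|\phi/U_i|^sU_i^{p+1}\big)^{1/s}$. Use the conformal map which turns $U_i$ into a constant on $\Sp^n$. Then $\|\cdot\|_{s,i}$ becomes the $L^s(\Sp^n)$ norm, and $\mathcal G$ becomes the integral operator with kernel $c|x-y|^{2-n}$. The H\"older and Hardy--Littlewood--Sobolev inequalities give, with constants independent of $(a_i,\mu_i)$,
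\be\label{HLS}
|\mathcal G(U_i^{p-1}\phi)|\le C\|\phi\|_{n,i}\,U_i,\qquad
\|\mathcal G(V\phi)\|_{s,i}\le C_s\|V\|_{L^{n/2}}\|\phi\|_{s,i}\quad\Big(\frac n{n-2}<s<\infty\Big).
\ee

\emph{Step 3: $u\le CP$.} At each point, either $u\le CP$ or $u\le2|v|$. So $u^p\le CP^p+C|v|^{p-1}u$. Since $\mathcal G(U_i^p)=U_i$, we get
$$u\le CP+\mathcal Tu,\qquad\mathcal T\phi:=C\mathcal G(|v|^{p-1}\phi).$$
The operator $\mathcal T$ preserves positivity. By \eqref{HLS}, its norm tends to zero in $L^{p+1}$ and in each of the norms $\|\cdot\|_{pn,i}$. Iterating, we get $u\le C\sum_iu_i$, where $u_i:=\sum_{k\ge0}\mathcal T^kU_i$ satisfies $\|u_i\|_{pn,i}\le C$. The first inequality in \eqref{HLS}, with $\phi=u_i^pU_i^{1-p}$, now gives
$$u\le C\mathcal G(u^p)\le C\sum_i\mathcal G(u_i^p)\le CP .$$

\emph{Step 4: conclusion.} We have $v=\mathcal G(F)$ with $F:=\tilde Ku^p-K\om^p-\sum_{i\ge1}\al_iU_i^p$, and $|F|\le CP^p$ by Step 3. Partition $\R^n$ according to which $U_i$ is largest, and write accordingly $F=\sum_iU_i^pg_i$ with $|g_i|\le C$. In the variables in which $U_i$ is fixed, $v/U_i$ and the ratios $U_j/U_i$, $j\ne i$, tend to zero in measure. Moreover $\tilde K\to\al_i^{1-p}$ in measure if $i\ge1$, and $\tilde K\to K$ in measure if $i=0$. Hence $g_i\to0$ in measure, and so $\|U_ig_i\|_{n,i}\to0$. By \eqref{HLS}, $|v|\le o(1)P$.
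\end{pf}

{\small
\begin{thebibliography}{99}
\bibitem{AB1} M. Ahmedou, M. Ben Ayed, \emph{Non simple blow ups for the Nirenberg problem on half spheres}, arXiv:2012.11728.
\bibitem{AB2} M. Ahmedou, M. Ben Ayed, \emph{The Nirenberg problem on half spheres: a bubbling off analysis}, arXiv:2108.08608.
\bibitem{ABE} M. Ahmedou, M. Ben Ayed, K. El Mehdi, \emph{Nirenberg problem on high dimensional spheres: blow up with residual mass phenomenon}, arXiv:2404.13341.
\bibitem{Ar} A. Arabia, \emph{Espaces de configuration g\'en\'eralis\'es. Espaces topologiques $i$-acycliques. Suites spectrales ``basiques''}, arXiv:1609.00522.
\bibitem{Ba} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Res. Notes Math. 182, Longman, 1989.
\bibitem{BE} M. Ben Ayed, K. El Mehdi, \emph{Bubbles clustered inside for almost critical problems}, arXiv:2502.03235.
\bibitem{BGO} M. Ben Ayed, R. Ghoudi, K. Ould Bouh, \emph{Existence of conformal metrics with prescribed scalar curvature on the four dimensional half sphere}, NoDEA 19 (2012).
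\bibitem{BiE} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.
\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.
\bibitem{Ch} K.-C. Chang, \emph{Infinite dimensional Morse theory and multiple solution problems}, Birkh\"auser, 1993.
\bibitem{CL} W. Chen, C. Li, \emph{Methods on nonlinear elliptic equations}, AIMS, 2010.
\bibitem{Co} C. Conley, \emph{Isolated invariant sets and the Morse index}, CBMS 38, Amer. Math. Soc., 1978.
\bibitem{DR} T. D'Aprile, D. Ruiz, \emph{Positive and sign-changing clusters around saddle points of the potential for nonlinear elliptic problems}, arXiv:0907.0558.
\bibitem{DMO} Z. Djadli, A. Malchiodi, M. Ould Ahmedou, \emph{Prescribing scalar and boundary mean curvature on the three dimensional half sphere}, J. Geom. Anal. 13 (2003), 255--289.
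\bibitem{DHR} O. Druet, E. Hebey, F. Robert, \emph{Blow-up theory for elliptic PDEs in Riemannian geometry}, Princeton Univ. Press, 2004.
\bibitem{Ge} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. 3 (1998), 213--233.
\bibitem{Li} Y.Y. Li, \emph{The Nirenberg problem in a domain with boundary}, Topol. Methods Nonlinear Anal. 6 (1995), 309--329.
\bibitem{MM} A. Malchiodi, M. Mayer, \emph{Prescribing Morse scalar curvatures: blow-up analysis}, Int. Math. Res. Not. (2021); and \emph{Prescribing Morse scalar curvatures: subcritical blowing-up solutions}, arXiv:1812.09461.
\bibitem{Pe} D. Petersen, \emph{Cohomology of generalized configuration spaces}, arXiv:1807.07293.
\bibitem{PV} A. Pistoia, G. Vaira, \emph{Clustering phenomena for linear perturbation of the Yamabe equation}, London Math. Soc. Lecture Note Ser. 450 (2019).
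\bibitem{RV} F. Robert, J. V\'etois, \emph{Blowing-up solutions for second-order critical elliptic equations: the impact of the scalar curvature}, arXiv:1912.09376.
\bibitem{TV} P.-D. Thizy, J. V\'etois, \emph{Positive clusters for smooth perturbations of a critical elliptic equation in dimensions four and five}, J. Funct. Anal. 275 (2018).
\end{thebibliography}}

\end{document}
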